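\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\advance\hoffset-15mm \advance\textwidth30mm
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\Int}{\operatorname{int}}
\renewcommand{\epsilon}{\varepsilon}
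\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}

\begin{document}
\title{Analytic extensions of isomorphisms in flexible varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be an $n$-dimensional variety from a class of smooth flexible affine varieties that contains affine spaces, quadrics and connected linear algebraic groups without characters. We prove that an isomorphism $\Psi:X_1\to X_2$ of closed subvarieties of $Z$ with $n>\max(2\dim X_1,\dim TX_1)$ extends to a holomorphic automorphism in the closure of $\SAut(Z)$ if and only if it is homotopic to the inclusion. The bound is optimal for this class. For $Z=\C^n$ we recover a theorem of Kaliman, now with an automorphism of Jacobian $1$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $Z$ be a smooth complex affine variety of dimension $n\ge3$ and $\Psi:X_1\to X_2$ an isomorphism between two of its closed subvarieties, possibly singular or reducible. For $Z=\C^n$, Kaliman \cite{Ka15} showed that $\Psi$ extends to a holomorphic automorphism as soon as
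\[
n>\max(2\dim X_1,\dim TX_1),\tag{$*$}
\]
where $TX_1$ is the Zariski tangent bundle (see also \cite{FS} for smooth $X_1$). If in addition $n>2\dim X_1+1$, there is an algebraic extension \cite{Ka91}, \cite{Sr}. For $n=2\dim X_1+1$ there need not be one \cite{ZC}.

Much less is known for other ambient varieties. Lines in algebraic groups were treated in \cite{St}, \cite{FvS}, and curves in flexible varieties in \cite{KU}. In \cite{Ka20} there are algebraic extensions for quadrics when $n\geq3\dim X_1+2$ and $X_1$ is smooth, and holomorphic extensions for $SL_m$ when $\dim X_1$ is at most about $m/3$ and the homology of $X_1$ is restricted. We show that in all these groups and quadrics $(*)$ is enough, provided the groups have no characters, and that the only obstruction is the homotopy class of $\Psi$. For $SL_m$ this allows $\dim X_1$ to be about $m^2/2$.

Recall that $\SAut(Z)$ is the group generated by the flows of locally nilpotent vector fields, and that $Z$ is \emph{flexible} if this group is transitive \cite{AFKKZ}. Let $\cF$ be the class of smooth flexible affine varieties of dimension at least $3$ that carry
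\begin{itemize}
\item[(A)] a \emph{semi-compatible} pair of nonzero locally nilpotent fields $\xi,\eta$, which means that the span of $\Ker\xi\cdot\Ker\eta$ contains a nonzero ideal of $\C[Z]$ \cite{KK08};
\item[(B)] two commuting locally nilpotent fields that are independent at a general point.
\end{itemize}
In dimension at least $3$, this class contains $\C^n$, all connected linear algebraic groups without characters, affine homogeneous spaces of semisimple groups of rank at least $2$ (acting with finite kernel), smooth hypersurfaces $uv=p(x)$, and all products of two smooth flexible affine varieties (Proposition \ref{examples}).

\begin{thm}\label{main}
Let $Z\in\cF$ have dimension $n$, and let $\Psi:X_1\to X_2$ be an isomorphism, or merely a biholomorphic map, of closed algebraic subvarieties of $Z$ satisfying $(*)$. The following are equivalent:

{\rm(i)} the map $\Psi:X_1\to Z$ is homotopic to the inclusion;

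{\rm(ii)} $\Psi$ extends to a holomorphic automorphism of $Z$ that is a locally uniform limit of elements of $\SAut(Z)$.
\end{thm}

\begin{thm}\label{isolated}
Replace $(*)$ by $n>\max(2\dim X_1,\dim T(X_1\setminus S))$ for some finite set $S$. Then {\rm(i)} still implies that $\Psi$ extends to a holomorphic automorphism of $Z$. This applies to all curves, and to all varieties with isolated singularities and $2\dim X_1<n$.
\end{thm}

An affine variety of dimension $d$ has the homotopy type of a $d$-dimensional complex \cite{Ham}, and simply connected Lie groups are $2$-connected. Hence we get the following.

\begin{cor}
Under $(*)$, statement {\rm(ii)} always holds if $Z$ is $\C^n$ or the quadric $\sum z_i^2=1$, if $Z$ is a simply connected linear algebraic group and $\dim X_1\le2$, or if $X_1$ is contractible. In particular, for $2d<n$ all closed algebraic embeddings of $\C^d$ in $Z\in\cF$ are holomorphically equivalent.
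\end{cor}

The automorphism in (ii) preserves every algebraic volume form. Thus for $Z=\C^n$ the theorem of \cite{Ka15} holds with Jacobian $1$, which the construction given there does not provide. Neither inequality in $(*)$ can be weakened in Theorem \ref{main}. In fact, whenever $n/2\le d<n$, some $Z\in\cF$ of dimension $n$ contains two copies of $\C^d$ that are not even topologically equivalent (Proposition \ref{sharp}). This is optimality for the class $\cF$, not for each of its members. We do not know whether (A) and (B) can be dropped.

The proof does not use proper projections, on which \cite{Ka15} is based. In Section 2 we match the two subvarieties on a large compact set. In Section 3 we remove the remaining noncompact part from a given compact set by algebraic automorphisms. A back-and-forth argument finishes the proof. The main borrowed tools are the bracket computations of Kaliman and Kutzschebauch \cite{KK08}, \cite{KK16}, Kusakabe's Oka principle \cite{Ku24}, and the method of bumps and handles in the form given by Forstneri\v c \cite{Fo03}, \cite{Fo17}. The use of sprays and of induction over strata goes back to Gromov and Eliashberg (see \cite{Fo17}).

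\section{Sums of locally nilpotent fields}

\begin{nota}\label{nota1}
Throughout, $Z\in\cF$, $n=\dim Z$ and $\cG=\SAut(Z)$. The group $\cG$ is $2$-transitive, and the stabilizer of a point $z$ induces all of $SL(T_zZ)$ \cite[Theorems 0.1, 4.14, Remark 4.16]{AFKKZ}. Fix locally nilpotent fields $\zeta_1,\dots,\zeta_N$ spanning every tangent space, and put
\[
s(z,c)=\exp(c_1\zeta_1)\circ\dots\circ\exp(c_N\zeta_N)(z),\qquad c\in\C^N .
\]
Splitting the surjection $\partial_cs(\cdot,0)$, we get a holomorphic map $p$ near the diagonal of $Z\times Z$ with $p(z,z)=0$ and $s(z,p(z,z'))=z'$. So every holomorphic map close to a given map $h$ has the form $s(h,p)$ with $p$ small and holomorphic.

A subset of a Stein space is called \emph{convex} if it is compact and holomorphically convex. We write $K\Subset K'$ for $K\subset\Int K'$. The following consequences of Cartan's theorems, the Oka--Weil theorem and the open mapping theorem will be used often.

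(C1) If $K$ is convex, $Y$ is a closed subvariety and $L\subset Y$ is a convex set containing $K\cap Y$, then $K\cup L$ is convex. A convex set has a basis of convex neighborhoods.

(C2) Fix a morphism of coherent sheaves on a Stein space and a convex set $K$. A section $v$ that lies locally in the image has a global preimage, which can be chosen to approximate on $K$ any preimage given near $K$. If $v$ is small on a fixed neighborhood of $K$, then it has a preimage near $K$ that is small on $K$.
\end{nota}

\begin{thm}[{\cite[Theorem 4.2]{Ku24}, \cite[Corollary 5.5]{Ku21}}]\label{oka}
Let $T$ be a reduced Stein space and $W$ a Stein manifold with the density property. Let $F\subset T\times W$ be closed, proper over $T$, and holomorphically convex over a neighborhood of each point of $T$. Let $u^0:T\to W$ be a continuous map whose graph misses $F$, and which is holomorphic near a convex set $K$ and on a closed subvariety $T'$. Then there is a homotopy $u^\sigma$ from $u^0$ to a holomorphic map $u^1$ such that every $u^\sigma$ has graph disjoint from $F$, equals $u^0$ on $T'$, and is as close to $u^0$ on $K$ as we wish.
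\end{thm}

Note that a condition $|a|\ge1$ with $a\in\cO(T)$ is allowed in the definition of $F$, since locally it is either empty or reads $|1/a|\le1$.

\begin{lem}\label{operator}
There are regular bivector fields $P_1,\dots,P_J$ spanning every $\Lambda^2T_zZ$, and regular vector fields $W_1,\dots,W_J$, such that
\[
\cD(H)=\sum_j\big(dH_j\lrcorner P_j+H_jW_j\big)
\]
is a finite sum of locally nilpotent fields for every $H\in\C[Z]^J$. Moreover, every regular vector field on $Z$ is a finite sum of complete ones. In particular, $Z$ has the density property.
\end{lem}

\begin{proof}
Let $\xi,\eta$ be as in (A), and let $\kappa\neq0$ belong to the ideal. Put $V_F=\xi(F)\eta-\eta(F)\xi+F[\xi,\eta]$, and choose $x\in\C[Z]$ with $\xi(x)\ne0=\xi^2(x)$. For $a\in\Ker\xi$ and $b\in\Ker\eta$ we have
\[
[a\xi,b\eta]=V_{ab},\qquad [ax\xi,b\eta]=V_{abx}-ab\,\xi(x)\eta .
\]
The fields $a\xi$ and $b\eta$ are locally nilpotent, and $ax\xi$ is complete. For a regular field $\zeta$ the conjugate $\exp(tb\eta)_*\zeta$ is polynomial in $t$, so $[\zeta,b\eta]$ is a linear combination of conjugates of $\zeta$. Hence for every $H\in\C[Z]$ the field
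\[
V_{\kappa H}=dH\lrcorner(\kappa\,\xi\wedge\eta)+HV_\kappa
\]
is a sum of locally nilpotent fields, and $H\kappa\,\xi(x)\eta$ is a sum of complete fields. Also $\xi\wedge\eta\ne0$, since otherwise $\Ker\xi=\Ker\eta$ would contain a nonzero ideal. Finitely many $\cG$-conjugates of $\kappa\,\xi\wedge\eta$ span every $\Lambda^2T_zZ$, and finitely many conjugates of $\kappa\,\xi(x)\eta$ span every $T_zZ$. Both statements follow.
\end{proof}

\begin{conv}\label{conv}
In Sections 1, 2 and 4, $X\subset\C^m$ is an affine variety of dimension $d<n/2$ and $f:X\to Z$ is a closed algebraic embedding. Further, $S\subset X$ is a finite set with $\dim T(X\setminus S)<n$, and $\fm$ is its ideal. Only finitely many points have $\dim T_xX\geq n-1$, and we include them in $S$. We put $\Gamma=\cG$ if $\dim TX<n$. Otherwise $\Gamma$ is the group of all holomorphic automorphisms of $Z$.
\end{conv}

Let $h$ be a holomorphic embedding of an open part of $X$ in $Z$, and let $\cI$ be the ideal sheaf of its image. Define
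\[
\iota:\cI\cdot\Lambda^2TZ\to h^*TZ,\qquad \iota(GB)=(dG\lrcorner B)\circ h\quad(G\in\cI).
\]
In local coordinates $\iota$ is the divergence followed by restriction, so it is well defined. It is $\cO$-linear and commutes with biholomorphic maps. Choose regular $2$-forms $\beta_j$ such that $B=\sum\beta_j(B)P_j$ for all bivectors $B$, and put $\beta=(\beta_j)$. Then
\begin{equation}\label{iota}
\cD(\beta(B))\circ h=\iota(B)\qquad\text{for }B\in\cI\cdot\Lambda^2TZ .
\end{equation}
Off $S$ the ideal $\cI$ contains two functions with independent differentials, so $\iota$ is surjective there. Thus \emph{the image of $\iota$ contains $\fm^kh^*TZ$} for some $k\ge2$, which we now fix. Any two embeddings of a germ in $\C^n$ differ by a local biholomorphism, and the same is true in families. Hence $k$ does not depend on $h$, and the statement also holds when $h$ depends holomorphically on a parameter.

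Let $\cJ$ be the manifold of embeddings into $Z$ of the finite scheme defined by $\fm^k$. Let $j(h)\in\cJ$ be the restriction of an embedding $h$.

\begin{lem}\label{jets}
Let $j_t\in\cJ$ depend holomorphically on $t$ in a neighborhood of a closed disc centered at $0$, or of $[0,1]$. Suppose $j_0$ is close to $j(f)$. Then there is a holomorphic family $\Theta_t\in\Gamma$ with $\Theta_t\circ j_t=j(f)$ and $\Theta_0$ close to the identity. If all $j_t$ are close to $j(f)$, then all $\Theta_t$ are close to the identity.
\end{lem}

\begin{proof}
First we check that the generators of one-parameter subgroups of $\Gamma$ span every tangent space of $\cJ$. If $\dim TX\ge n$, this follows from the second statement of Lemma \ref{operator}. Otherwise, near each of its points the embedded scheme lies in a smooth hypersurface $\{y=0\}$. Let $v$ be a germ of a vector field there, and choose $i$ such that $\zeta=dy\lrcorner P_i$ does not vanish. If $H_i$ is the only nonzero component of $H$, then $\cD(H)y=-\zeta(H_i)+H_iW_i(y)$. So we can arrange $\cD(H)y=v(y)$ by solving an ordinary differential equation. The difference $v'=v-\cD(H)$ equals $dy\lrcorner(\partial_y\wedge v')$. By the computation giving \eqref{iota}, it agrees along $\{y=0\}$ with $\cD(\beta(y\,\partial_y\wedge v'))$. Now interpolate the required jets of $H$ by regular functions and apply Lemma \ref{operator}.

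Compositions of finitely many flows therefore give an analogue of $s$ on any compact part of $\cJ$. One application of it moves a point close to $j(f)$ to $j(f)$, with small times that depend holomorphically on the point. Finitely many applications, along a subdivision of the homotopy $j_{\sigma t}$, $0\le\sigma\le1$, move $j_t$ to $j_0$.
\end{proof}

\section{Runge isotopies}

\begin{nota}
Put $I=[0,1]$, $\Delta=\{|t|\le2\}$ and $|x|=\max|x_i|$. Let $X_r$ and $X_r'$ be the subsets of $X$ given by $|x|\le r$ and $|x|=r$. The radius $R$ is always so large that no coordinate is constant of modulus $R$ on a component of $X$. For a map $h(x,t)=h_t(x)$ we put $\tilde h(x,t)=(h_t(x),t)\in Z\times\C$.
\end{nota}

\begin{defi}
Let $K\subset Z$ and $L\subset X_R$ be compact. A holomorphic map $h$ from a neighborhood of $X_R\times I$ to $Z$ is a \emph{Runge isotopy for $(K,L)$ on $X_R$} if every $h_t$, $t\in I$, is an embedding near $X_R$, and the holomorphic hull of $(K\times I)\cup\tilde h(L\times I)$ in $Z\times\C$ does not meet $\tilde h(X_R'\times I)$.
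\end{defi}

This is an open condition. The next two lemmas produce such isotopies from homotopies.

\begin{lem}\label{homotopy}
Let $h:X\times\{|t|<3\}\to Z$ be continuous, with $h_0=f$ and $h_1$ holomorphic. Then there is a morphism $h':X\times\C\to Z$ approximating $h$ on $X_R\times\{0,1\}$.

Suppose moreover that $K$ is convex, that $h$ is holomorphic near $X_{r+1}\times\Delta$, where $r+1<R$, and that $h_t(x)\notin K$ for $|x|\ge r$. Then $h'$ can be chosen to approximate $h$ on $X_{r+1}\times\Delta$ as well, with $h'_t(x)\notin K$ for $r\le|x|\le R$ and $t\in\Delta$.
\end{lem}

\begin{proof}
We first make $h$ holomorphic near $X_R\times\Delta$, keeping $h_0$ and $h_1$. For the first statement this is Theorem \ref{oka} with $F=\emptyset$. For the second, let $\Pi_i\subset X$ be given by $|x_j|\le R$ for $j\le i$ and $|x_j|\le r+1$ for $j>i$. Suppose $h$ is holomorphic near $\Pi_{i-1}\times\Delta$. Apply Theorem \ref{oka} with $F=\{|x_i|\ge r\}\times K$, with approximation on $\Pi_{i-1}\times\Delta$ and interpolation for $t=0,1$. A point of $\Pi_i$ either has $|x_i|\ge r$ or lies in $\Pi_{i-1}$. Hence near $\Pi_i\times\Delta$ the whole homotopy avoids $K$ for $|x|\ge r$. Cutting off the homotopy parameter gives a map that satisfies the hypotheses and is holomorphic near $\Pi_i\times\Delta$. After $m$ steps we reach $\Pi_m=X_R$.

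Now subdivide the homotopy $h(x,\sigma t)$, $0\le\sigma\le1$. This gives $h=s(\dots s(s(f,p_1),p_2)\dots,p_l)$ with all $p_i$ holomorphic near $X_R\times\Delta$. It remains to approximate the $p_i$ by regular maps.
\end{proof}

\begin{lem}\label{runge}
Let $K\Subset K^+$ be convex, $L=X_r$ with $r<R$, and let $h:X\times\C\to Z$ be a morphism with $h(X_R'\times I)\cap K^+=\emptyset$. Then $h$ can be approximated on $X_R\times\Delta$ by morphisms that are Runge isotopies for $(K,L)$ on $X_R$.
\end{lem}

\begin{proof}
Let $A_i=\{x\in X:\max_{j\le i}|x_j|=R\}$, so that $A_0=\emptyset$ and $A_m=X_R'$. We construct morphisms $h^0=h,h^1,\dots,h^m$, close to $h$ on $X_R\times\Delta$, such that the hull $M_i$ of $(K\times I)\cup\tilde h^i(L\times I)$ satisfies
\begin{equation}\label{hull}
M_i\cap\overline{\tilde h^i(A_i\times I)}\subset\Int K^+\times I .
\end{equation}
Suppose $h^i$ is given, and let $\cX$ be the Zariski closure of the image of $\tilde h^i$. Its fibers over $\C$ have dimension at most $d$, and $M_i\subset(K\times I)\cup\cX$ by (C1). The closure $E$ of $\tilde h^i(\{|x_{i+1}|=R\}\times I)$ is semialgebraic of real dimension at most $2d$. For $c\in\C^N$ consider the closed sets
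\begin{align*}
\Lambda&=\{(s(z,\tau c),t):(z,t)\in E,\ |\tau|=1\},\\
\Lambda'&=\{(s(z,\tau c),t):(z,t)\in\overline{\tilde h^i(A_i\times I)},\ |\tau|\le1\}.
\end{align*}
For small $c$ we have $M_i\cap\Lambda'\subset\Int K^+\times I$ by \eqref{hull}. For $(z,t)$ near $M_i$ and $|\tau|=1$, the condition $(s(z,\tau c),t)\in\cX$ has real codimension at least $2(n-d)>2d+1$ in the small vector $c$. So for a general small $c$ we have $M_i\cap\Lambda\cap\cX=\emptyset$, that is, $M_i\cap\Lambda\subset K\times I$. Fix such a $c$, and choose a convex neighborhood $M$ of $M_i$ with $M\cap(\Lambda\cup\Lambda')\subset\Int K^+\times I$. Put
\[
h^{i+1}=s\big(h^i,(x_{i+1}/R)^l\,c\big).
\]
For large $l$ this map is so close to $h^i$ on $L\times I$ that $M_{i+1}\subset M$. For every $l$ we have $\tilde h^{i+1}(A_{i+1}\times I)\subset\Lambda\cup\Lambda'$. This proves \eqref{hull} for $i+1$.

Since $h^m(X_R'\times I)$ misses $K^+$, the hull $M_m$ misses $\tilde h^m(X_R'\times I)$. Finally replace $h^m$ by $s(h^m,p(x))$, where $p:\C^m\to\C^N$ is a general small affine map. Identifying two given points, or annihilating a given tangent line, is a condition of real codimension $2n$ on $p$. Pairs of points and times $t\in I$ depend on $4d+1<2n$ real parameters, and tangent lines and times on at most $2(n-1)+1$. Hence all the maps $h_t$, $t\in I$, become embeddings near $X_R$.
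\end{proof}

\begin{prop}\label{lift}
Let $K\Subset K'$ be convex, $f^{-1}(K')\subset\{|x|<r\}$ and $\epsilon>0$. There is $\delta>0$ with the following property. Let $h$ be a Runge isotopy for $(K',L)$ on $X_R$, where $R>r+1$, such that $j(h_t)=j(f)$ for all $t$. If $K'\ne\emptyset$, suppose also that $h$ is holomorphic and $\delta$-close to $f$ on $X_{r+1}\times\Delta$, and that $h_t(x)\notin K'$ for $r\le|x|\le R$ and $t\in I$. Then there are $\alpha\in\cG$ that are $\epsilon$-close to the identity on $K$ and for which $\alpha\circ h_0$ is arbitrarily close to $h_1$ on $L$.
\end{prop}

\begin{proof}
Let $M$ be the hull of $(K'\times I)\cup\tilde h(L\times I)$. In a thin Stein neighborhood $\Omega$ of $M$, the image of $\tilde h|_{\{|x|<R\}}$ is a closed subvariety $\cX$, onto which $\tilde h$ is an isomorphism. The velocity $v=\partial_th$ is a section of $\fm^kh^*TZ$. By (C2) it equals $\iota(B)$ for a $t$-dependent bivector field $B$ on $\Omega$ that vanishes on $\cX$.

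We need $B$ to be small near $K$. Fix a convex $K_1$ with $K\Subset K_1\Subset K'$. Write $h=s(f,p)$ on $X_{r+1}\times\Delta$. By (C2), extend $p$ from $f(X)\times\C$ to a map $\bar p$ that is $O(\delta)$ on a fixed neighborhood of $K_1\times I$. The maps $\psi_t(z)=s(z,\bar p(z,t))$ are close to the identity and satisfy $\psi_t\circ f=h_t$. By the assumptions on $h$, they carry $f(X)\times\C$ onto $\cX$ near $K_1\times I$. The section $(d\psi_t)^{-1}v$ of $\fm^kf^*TZ$ is $O(\delta)$. Apply (C2) to the morphism $\iota$ of the fixed embedding $f$, and transport the result by $\psi_t$. We get a solution $B'$ of $\iota(B')=v$ near $K_1\times I$ that is $O(\delta)$, with a constant independent of $h$. By (C2) we may assume that $B$ approximates $B'$ on $K_1\times I$.

Put $H=\beta(B)$. By \eqref{iota}, the flow of the time-dependent field $\cD(H_t)$ carries $h_0|_L$ to $h_1|_L$. For small $\delta$ it is $\epsilon/2$-close to the identity on $K$. Approximate $H$ near $M$ by a regular map on $Z\times\C$. By Lemma \ref{operator}, $\cD(H_t)$ is then a finite sum of locally nilpotent fields with coefficients depending on $t$. Its flow is approximated, on any compact set where it exists, by products of flows of the summands \cite[Section 4.8]{Fo17}. These products lie in $\cG$.
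\end{proof}

\begin{rem}\label{point}
Let $M\subset Z$ be convex and $z,z'\notin M$. The complement of $M$ is connected, so we can apply the same proof to a point moving along a real analytic path, with $B'=0$. Thus there are elements of $\cG$ that are arbitrarily close to the identity on $M$ and take $z$ arbitrarily close to $z'$.
\end{rem}

\section{Vertical displacements}

Proposition \ref{lift} says nothing about $\alpha\circ f$ outside $L$. To control this part we use condition (B).

\begin{nota}\label{cyl}
Take local slices of the two commuting fields in (B), one after the other. We obtain a morphism $\pi:Z\to Q$ to an affine variety, a nonconstant function $\lambda\in\C[Q]$ and a morphism $w:Z\to\C^2$ such that
\[
(\pi,w):\{\lambda\ne0\}\to(Q\setminus\{\lambda=0\})\times\C^2
\]
is an isomorphism. For $\lambda(z)\ne0$ and $u\in\C^2$, we write $z+u$ for the point of the same fiber with coordinates $w(z)+u$. Let $\cG_\pi\subset\cG$ be generated by the flows of the locally nilpotent fields that annihilate $\C[Q]$.
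\end{nota}

\begin{lem}\label{vertical}
Let $M\subset Z$ be convex and $Y\subset Z$ a closed algebraic subvariety. Suppose that the pairs of distinct points of $Y\setminus\{\lambda=0\}$ with the same image in $Q$ form a variety of dimension at most $1$. Suppose also that there is a continuous map $u:Y\to\C^2$, with compact support in $\{|\lambda|>1\}$, such that $y+u(y)\notin M$ whenever $|\lambda(y)|\geq1$. Then there is $\alpha\in\cG_\pi$, arbitrarily close to the identity on a given compact subset of $\{|\lambda|\le1\}$, such that
\[
\alpha(Y)\cap M\cap\{|\lambda|\ge1\}=\emptyset .
\]
\end{lem}

\begin{proof}
Fix a convex $C\subset Q$ containing the images of $M$ and of the given compact set. Put $Y^*=Y\cap\pi^{-1}(C)\cap\{|\lambda|\ge1\}$. A \emph{displacement} of $Y$ is a continuous map $u:Y^*\to\C^2$, with compact support in $\{|\lambda|>1\}$, such that $y+u(y)\notin M$ for all $y$. We prove the following by Noetherian induction on a closed subvariety $\Sigma\subset Q$.

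\emph{If $Y$ has a displacement, then there is $\alpha\in\cG_\pi$, arbitrarily close to the identity on a given compact subset of $\pi^{-1}(C)\cap\{|\lambda|\le1\}$, such that $\alpha(Y)$ has a displacement whose support misses $\pi^{-1}(\Sigma)$.}

The case $\Sigma=Q$ is the lemma. The case $\Sigma\subset\{\lambda=0\}$ is trivial.

\emph{Step 1: the stratum.} Let $\Sigma_1$ be a component of $\Sigma$ on which $\lambda\not\equiv0$. The fibers of $Y$ over $\{\lambda\ne0\}$ are finite. So we can choose $\mu\in\lambda\C[Q]$, vanishing on the other components but not on $\Sigma_1$, such that $\Sigma^\circ=\Sigma\setminus\{\mu=0\}$ is smooth and the reduced variety $T=Y\cap\pi^{-1}(\Sigma^\circ)$ is a finite unramified cover of $\Sigma^\circ$, of degree $\nu\ge0$. These properties are invariant under $\cG_\pi$. By induction we may therefore assume that $Y$ has a displacement $u^0$ whose support misses the preimage of $\Sigma'=\Sigma\cap\{\mu=0\}$. If $\nu=0$ we are done, so let $\nu\ge1$.

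Let $\bar T$ be the normalization of $\Sigma_1$ in $T$. Then $\Lambda=\C[\bar T]^2$ is a finite $\C[Q]$-module. Let $\theta_1,\theta_2,\dots$ be the fields
\[
\mu^b\,\ell_e(w)^i\,\partial_e,\qquad 0\le i<\nu,
\]
where $e$ runs over $\binom\nu2+2$ pairwise non-proportional vectors of $\C^2$ and $\ell_e$ is a nonzero linear form vanishing on $e$. We take $b$ so large that these are regular, hence locally nilpotent, fields on $Z$, and that their coefficients and all the $w$-derivatives of these coefficients are regular on $\bar T$. Any $\nu$ distinct points of $\C^2$ are separated by at least two of the forms $\ell_e$. Hence, in a fiber with $\mu\ne0$, a combination of the $\theta_j$ takes any prescribed values at $\nu$ distinct points. For $u\in\Lambda$ let $\theta_j[u]\in\Lambda$ be the function $y\mapsto\theta_j(y+u(y))$. It follows that the $\theta_j[0]$ generate a submodule containing $\mu^l\Lambda$ for some $l$.

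The set $C_0=C\cap(\{|\lambda|\le1\}\cup\Sigma')$ is convex by (C1). Choose convex sets $C_0\Subset C_1\Subset C_2$ such that $C_2$ misses $\pi(\operatorname{supp}u^0)$. Choose a continuous $\chi:Q\to[0,1]$ equal to $0$ near $C_0$ and to $1$ outside $C_1$. Let $T_\chi$ be the closure of the set of points of $T$ over $C\cap\{\chi>0\}$. It is compact, and it lies in $\{|\lambda|>1,\ |\mu|>\epsilon\}$ for some $\epsilon>0$.

\emph{Step 2: a holomorphic displacement.} Extend $u^0|_{T\cap Y^*}$ to a continuous map on $\bar T$ with compact support in $T$, vanishing near the preimage of $C_2$. Apply Theorem \ref{oka} to $\mu^{-l}u^0:\bar T\to\C^2$, with
\[
F=\{(y,\bar u):|\lambda(y)|\ge1,\ |\mu(y)|\ge\epsilon,\ y+\mu^l\bar u\in M\}
\]
and with approximation over $C_2$. We get a homotopy $u^\sigma=\mu^l\bar u^\sigma$ from $u^0$ to a holomorphic map $u=\mu^l\bar u$. All $\bar u^\sigma$ are as small as we wish over $C_2$, and $y+u^\sigma(y)\notin M$ on $T_\chi$.

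After a small perturbation we may assume that $\bar u\in\Lambda$, and that $y\mapsto y+tu(y)$ is injective on $T$ for all $t\in I$. Indeed, pairs of distinct points in one fiber and times $t\in(0,1]$ depend on at most $3$ real parameters, while a collision has real codimension $4$.

\emph{Step 3: automorphisms.} We solve
\begin{equation}\label{eq}
\sum_jc_j\,\theta_j[tu]=u
\end{equation}
for functions $c_j$ holomorphic near $C\times I\subset Q\times\C$. Let $g_i$ be generators of $\Lambda$ and write $\mu^lg_i=\sum_jb_{ij}\theta_j[0]$. By Taylor's formula and (C2), near $C_1\times I$ we have
\[
\sum_jb_{ij}\theta_j[tu]=\mu^l\Big(g_i+\sum_{i'}\epsilon_{ii'}g_{i'}\Big),\qquad u=\mu^l\sum_iu_ig_i ,
\]
with small holomorphic functions $\epsilon_{ii'}$ and $u_i$. Inverting a matrix close to the identity gives a small solution of \eqref{eq} near $C_1\times I$. At the other points of $(C\cap\Sigma_1)\times I$ we have $\mu\ne0$. There \eqref{eq} is locally solvable, because the points $y+tu(y)$ of a fiber are distinct. By (C2) there is a solution near $C\times I$ that is small on $(C\cap C_1)\times I$.

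The flow of $\sum c_j\theta_j$ takes $y\in T_\chi$ to $y+tu(y)$ at time $t$. Approximate the $c_j$ by regular functions, and the flow by products of flows of the summands. We get a path $\alpha_\sigma\in\cG_\pi$ with $\alpha_0=\mathrm{id}$ such that $\alpha_1(y)$ is arbitrarily close to $y+u(y)$ on $T_\chi$. If the approximation in Step 2 was good enough, all $\alpha_\sigma^{\pm1}$ are as close to the identity as we wish on any compact subset of $\pi^{-1}(C\cap C_1)$ fixed beforehand. Prolonging the homotopy $u^\sigma$ by a short segment, we may assume $y+u^1(y)=\alpha_1(y)$ on $T_\chi$.

\emph{Step 4: a displacement of $\alpha_1(Y)$.} Let $O$ be a relatively compact open set containing $T_\chi$, the support of $u^0$ and all the sets $\alpha_\sigma^{-1}(M)$. Let $G\subset Y^*$ be the closed set of points that lie over $\Sigma$, or on $\{|\lambda|=1\}$, or outside $O$. On $G$ define a homotopy along the fibers of $\pi$ by
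\[
\gamma_\sigma(y)=
\begin{cases}(1-\chi)\,\alpha_\sigma(y)+\chi\cdot(y+u^\sigma(y)),&y\in T_\chi,\\ \alpha_\sigma(y),&y\notin T_\chi,\end{cases}
\]
where the combination is taken in the coordinates $w$. It joins $y+u^0(y)$ to $\alpha_1(y)$, and it avoids $M$. On $T_\chi\cap\{\chi=1\}$ this holds by Step 2, and outside $O$ by the choice of $O$. The remaining points of $G$ lie over $C\cap C_1$. There $Y^*$ misses $M$, since $u^0=0$, and $\alpha_\sigma^{-1}(M)$ is close to $M$. On the compact part of $T_\chi$ over $C_1$, both terms of the combination are close to $y$.

By Tietze's theorem, extend $\gamma_\sigma$ to a homotopy along the fibers on all of $Y^*$, with the same two ends. It avoids $M$ on a neighborhood $U$ of $G$. Choose a continuous function $\sigma(y)\in[0,1]$ equal to $1$ near $G$ and to $0$ outside $U$. Then $\gamma_{\sigma(y)}(y)\notin M$ for all $y\in Y^*$, and this point equals $\alpha_1(y)$ near $G$. So $\alpha_1(y)\mapsto w(\gamma_{\sigma(y)}(y))-w(\alpha_1(y))$ is the required displacement.
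\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{push}
Let $Y\subset Z$ be a closed algebraic subvariety with $2\dim Y<n$. Let $K,K'\subset Z$ and $L\subset Y$ be convex sets such that $K\cap Y\subset L$ and the boundary $\partial L$ of $L$ in $Y$ misses $K'$. Then there is $\alpha\in\cG$, arbitrarily close to the identity on $K\cup L$, such that $\alpha(Y\setminus L)\cap K'=\emptyset$.
\end{thm}

\begin{proof}
A \emph{defining function} is a smooth strongly plurisubharmonic function $\phi$ on a Stein Runge open subset of $Z$ such that $M(\phi)=\{\phi\le0\}$ is compact. Then $M(\phi)$ is convex.

Choose a strongly plurisubharmonic exhaustion $\phi_1$ of $Z$, negative on $K'$ and positive on $\partial L$, with regular value $0$. The set $K\cup L$ is convex and misses the compact set $(Y\setminus\Int L)\cap M(\phi_1)$. So there is a strongly plurisubharmonic exhaustion $\rho$ that is negative on the first set and positive on the second. Let $\phi_0$ be a regularized maximum of $\phi_1$ and a large multiple of $\rho$. Then $M(\phi_0)$ misses $Y\setminus\Int L$, and $\phi_0=\phi_1$ near a convex neighborhood $M_0$ of $K\cup L$.

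Call a \emph{tail} any set $Y'\setminus O$, where $Y'$ is a closed algebraic subvariety with $2\dim Y'<n$ and $O$ is an open subset of $Y'$ that is relatively compact in $\Int M_0$. For compact sets $A,B$ write $A\to B$ if every tail disjoint from $A$ can be moved off $B$ by elements of $\cG$ that are arbitrarily close to the identity on compact subsets of $\Int M_0$. This relation is transitive, and it holds if $B\subset A$. It suffices to prove $M(\phi_0)\to M(\phi_1)$.

\emph{Step 1: one bump.} Let $\phi$ be a defining function, and let $z\notin M_0$ satisfy $\phi(z)=0$ and $d\phi(z)\ne0$. We claim that $z$ has a neighborhood $U$ such that $M(\phi^-)\to M(\phi^+)$ for all defining functions $\phi^\pm$ that are $C^2$-close to $\phi$ near $z$ and agree outside $U$.

By Remark \ref{point}, we can conjugate the data of Notation \ref{cyl} by an element of $\cG$ and rescale $\lambda$ so that $|\lambda|<1$ on $M_0$ and $|\lambda(z)|>1$. After a further small conjugation, $\phi$ has a positive derivative at $z$ along some real direction $e\in\C^2$ in the fiber. Choose small neighborhoods $U\Subset U'\Subset U''\subset\{|\lambda|>1\}$ of $z$ such that this derivative is positive on $\overline{U''}$. Let $\chi\geq0$ be supported in $U'$, equal to a positive constant on $U$, and so small that the segments from $y$ to $y+\chi(y)e$, $y\in U'$, lie in $U''$. If $\phi^\pm$ are close enough to $\phi$, then $y\notin M(\phi^-)$ implies $y+\chi(y)e\notin M(\phi^+)$.

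Let $Y'\setminus O$ be a tail disjoint from $M(\phi^-)$. Apply the transversality theorem \cite[Theorem 1.15]{AFKKZ} to the transitive action of $\cG$ on pairs of distinct points. After a small perturbation of $Y'$, the pairs of distinct points of $Y'$ in one fiber over $\{\lambda\ne0\}$ form a variety of dimension at most $2\dim Y'+(n+2)-2n\le1$. Since $O\subset\{|\lambda|<1\}$, Lemma \ref{vertical} applies to $Y'$, $M(\phi^+)$ and $u=\chi e$. The resulting automorphism preserves $\lambda$ and is close to the identity on a large compact subset of $\{|\lambda|\le1\}$, where $M(\phi^+)$ and $M(\phi^-)$ coincide. So it moves the tail off $M(\phi^+)$, which proves the claim.

\emph{Step 2: regular families.} Let $\phi_\tau$, $a\le\tau\le b$, be a smooth family of defining functions with regular value $0$. Suppose it is independent of $\tau$ near $M_0$, and that the sets $M(\phi_\tau)$ stay in a compact part of the common domain. Then $M(\phi_a)\to M(\phi_b)$. Indeed, fix $\tau_0$, and cover the part of $\{\phi_{\tau_0}=0\}$ where the family may vary by neighborhoods from Step 1. Take a subordinate partition of unity $\chi_i$. For $\tau,\tau'$ near $\tau_0$, Step 1 applies to consecutive functions $\phi_\tau+(\chi_1+\dots+\chi_i)(\phi_{\tau'}-\phi_\tau)$ and gives $M(\phi_\tau)\to M(\phi_{\tau'})$.

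\emph{Step 3: critical points.} Put $\phi_\tau=(1-\tau)\phi_0+\tau\phi_1$. After a small perturbation away from $M_0$, the level $\{\phi_\tau=0\}$ is regular except for finitely many $\tau\in(0,1)$. For each of these it contains one critical point, which is nondegenerate and near which $\phi_\tau$ is quadratic in holomorphic coordinates. It remains to cross such a value $\tau_0$.

Let $\phi=\phi_{\tau_0}$ and let $U$ be a small neighborhood of the critical point. Let $\chi:Z\to[0,1]$ be a smooth function equal to $1$ near $\overline U$, whose support is compact, misses $M_0$ and contains no other critical point of $\phi$. We use the handle lemma \cite[Lemma 6.7]{Fo03}, \cite[Section 3.11]{Fo17}. For small $c_0>0$ it provides numbers $0<t_0<t_1<c_0$, a smooth disc $E\subset U$ of real dimension at most $n$, and a smooth strongly plurisubharmonic function $\psi$ on $\{\phi<3c_0\}$. This function equals $\phi+t_1$ outside $U$, has no critical values in $(0,3c_0)$, and satisfies
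\[
\{\psi\le0\}\subset\{\phi\le-t_0\}\cup E,\qquad\{\phi\le c_0\}\subset\{\psi\le2c_0\}\Subset\{\phi<3c_0\}.
\]
Define $\psi_c=\psi-c$ on $U$ and $\psi_c=\phi+(t_1-c)\chi$ outside $U$. If $c_0$ is small, then for $0<c\le2c_0$ these are defining functions with regular value $0$, equal to $\phi$ near $M_0$. Moreover,
\[
M(\psi_0)\subset M(\phi+t_0\chi)\cup E,\qquad M(\psi_{2c_0})\supset M(\phi-c_0\chi).
\]
Take a tail disjoint from $M(\phi+t_0\chi)$. Its real dimension is less than $n$, so a general small map $s(\cdot,c')$ moves it off $E$. It then misses $M(\psi_c)$ for some $c>0$, and Step 2 gives $M(\phi+t_0\chi)\to M(\phi-c_0\chi)$. For $\tau$ near $\tau_0$ the families $\phi_\tau+t_0\chi$ and $\phi_\tau-c_0\chi$ are regular. So for $\tau,\tau'$ near $\tau_0$ we get
\[
M(\phi_\tau)\to M(\phi_\tau+t_0\chi)\to M(\phi+t_0\chi)\to M(\phi-c_0\chi)\to M(\phi_{\tau'}-c_0\chi)\to M(\phi_{\tau'}).\qedhere
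\]
\end{proof}

\section{The proof of Theorems \ref{main} and \ref{isolated}}

Fix a metric on the one-point compactification of $Z$. Let $\cE$ be the space of proper holomorphic embeddings $X\to Z$ with the uniform distance $\operatorname{dist}$. The holomorphic automorphisms of $Z$, with the compact-open topology, form a topological group that acts continuously on $\cE$. This group is complete for the metric $\operatorname{dist}(\alpha,\beta)+\operatorname{dist}(\alpha^{-1},\beta^{-1})$.

\begin{prop}\label{orbit}
Let Convention \ref{conv} hold.

{\rm(a)} Every $g\in\cE$ that is homotopic to $f$ lies in the closure of $\Gamma f$.

{\rm(b)} For every neighborhood $V$ of the identity in $\Gamma$, the closure of $Vf$ is a neighborhood of $f$ in $\cE$.
\end{prop}

\begin{proof}
Choose convex sets $K_0\Subset K_1\Subset\dots\Subset K_5$. In case (a) they are all empty. In case (b), $K_0$ is so large that $V$ contains every element of $\Gamma$ sufficiently close to the identity on $K_0$. Choose $r$ such that $f^{-1}(K_5)\cup S\subset\{|x|<r\}$ and such that the function $|x|$ is a trivial fibration of $X$ over $[r,\infty)$ \cite{Har}. Below, ``near'' refers to distances that tend to $0$ with $\operatorname{dist}(f,g)$. Conditions of nearness are void in case (a).

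We need a continuous map $h$ from $f$ to $g$ as in Lemma \ref{homotopy}. In case (a) it is given. In case (b), $g(x)\notin K_5$ for $|x|\ge r$, and $g=s(f,p)$ on $X_{r+2}$ with $p$ near $0$. Put $h_t=s(f,tp)$ on $X_{r+2}$. The set $\{|x|\geq r+2\}\times\{|t|<3\}$ retracts onto its part where $|x|=r+2$ or $t\in\{0,1\}$. Using this retraction, extend $h$ so that $h_0=f$, $h_1=g$, and $h_t(x)\notin K_5$ for $|x|\ge r$.

Let $K'\subset Z$ be an arbitrarily large convex set. Choose $r'>r+1$ with $g^{-1}(K')\subset\{|x|<r'\}$, and put $L=X_{r'}$ and $R=r'+2$. By Lemmas \ref{homotopy} and \ref{runge} we can replace $h$ by a Runge isotopy for $(K_4,L)$ on $X_R$ with the following properties. It is near $f$ on $X_{r+1}\times\Delta$, it avoids $K_5$ for $r\le|x|\le R$ and $t\in I$, and $h_0,h_1$ are as close as we wish to $f,g$ on $X_R$.

Apply Lemma \ref{jets} to $j(h_t)$ and put $h'_t=\Theta_t\circ h_t$. The $\Theta_t$ are near the identity. Hence $h'$ is a Runge isotopy for $(K_3,L)$ that satisfies the hypotheses of Proposition \ref{lift} for $K_2\Subset K_3$. The map $h_0'$ is as close to $f$ as we wish, and $j(h'_0)=j(f)$. So $h_0'=s(f,p')$ with $p'$ small and vanishing modulo $\fm^k$. The constant isotopy $f$ is a Runge isotopy for $(K_3,L)$ on $X_{r'+1}$ by (C1), and therefore so is $s(f,tp')$. Apply Proposition \ref{lift} first to $h'$ and then to $s(f,tp')$, and compose the two automorphisms. We get $\alpha\in\cG$, near the identity on a neighborhood of $K_1$, such that $\Theta_1^{-1}\alpha f$ is as close as we wish to $g$ on $L$.

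In particular $\alpha f(\partial L)$ misses $\Theta_1(K')$, and $(\alpha f)^{-1}(K_1)\subset f^{-1}(K_2)\subset L$. The variety $\alpha f(X)$ is algebraic. So Theorem \ref{push} gives $\alpha'\in\cG$, arbitrarily close to the identity on $K_1\cup\alpha f(L)$, such that $\alpha'\alpha f(X\setminus L)$ misses $\Theta_1(K')$. The automorphism $\gamma=\Theta_1^{-1}\alpha'\alpha\in\Gamma$ is near the identity on $K_0$. The maps $\gamma f$ and $g$ are arbitrarily close on $L$, and both send $X\setminus L$ outside $K'$. Since $K'$ is arbitrarily large, $\operatorname{dist}(\gamma f,g)$ is arbitrarily small.
\end{proof}

\subsection*{Proof of Theorems \ref{main} and \ref{isolated}}
Assume (i). Let $X=X_1$, let $f$ be the inclusion, and let $g=\Psi$. Statement (b) of Proposition \ref{orbit} holds for $f$. It also holds for $g$, since we may give $X$ the algebraic structure of $X_2$. By conjugation it holds for all $\Gamma$-translates of $f$ and $g$.

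Put $B_0=\mathrm{id}$ and $W_0=\Gamma$. By (a) and (b) there is $A_1\in\Gamma$ with $A_1f\in\Int\overline{W_0B_0g}$. Suppose $A_jf\in\Int\overline{W_{j-1}B_{j-1}g}$. Choose a neighborhood $V_j$ of the identity such that $V_jA_j$ lies within $2^{-j}$ of $A_j$ in the complete metric. By (b) there is $B_j\in W_{j-1}B_{j-1}$ with
\[
B_jg\in\Int\overline{V_jA_jf},\qquad\operatorname{dist}(A_jf,B_jg)<2^{-j}.
\]
Next choose $W_j$ such that $W_jB_j$ lies within $2^{-j}$ of $B_j$. By (b) again there is $A_{j+1}\in V_jA_j$ with $A_{j+1}f\in\Int\overline{W_jB_jg}$. The sequences $A_j$ and $B_j$ converge to automorphisms $A,B$ in the closure of $\Gamma$, and $Af=Bg$. Thus $B^{-1}A$ extends $\Psi$. This proves Theorem \ref{isolated}. Under $(*)$ we have $\Gamma=\cG$, and we get (ii).

Conversely, every element of $\cG$ is homotopic to the identity. Since $Z$ deformation retracts onto a compact subset, the same is true for locally uniform limits of such elements. So (ii) implies (i). \qed

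\section{The case of groups and quadrics}

\begin{prop}\label{examples}
The following varieties belong to $\cF$ when their dimension is at least $3$:

{\rm(1)} products of two smooth flexible affine varieties of positive dimension, the line $\C$ being allowed as a factor;

{\rm(2)} connected linear algebraic groups without nontrivial characters;

{\rm(3)} affine homogeneous spaces of connected semisimple groups of rank at least $2$ acting with finite kernel;

{\rm(4)} smooth hypersurfaces $uv=p(x_1,\dots,x_l)$ with $p$ nonconstant, in particular the quadrics $\sum z_i^2=1$.
\end{prop}

\begin{proof}
In (1), a nonzero locally nilpotent field on each factor gives a pair satisfying both (A) and (B). The varieties in (2) and (3) are flexible, because the groups are generated by unipotent subgroups. By \cite{DDK}, an $SL_2$-action without fixed points and with a three-dimensional orbit yields a semi-compatible pair, and such an action exists on the spaces in (3); see also \cite[Section 2]{KK16}.

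A group in (2) is either isomorphic to $\C^n$ as a variety or contains $SL_2$ or $PGL_2$. In the second case, left multiplication by this subgroup gives (A). Left and right multiplication by its unipotent subgroup give (B).

For (B) in case (3), let $\mathfrak n$ be the Lie algebra of a maximal unipotent subgroup. Pair a nonzero central element of $\mathfrak n$ with an element of $\mathfrak n$ whose field is independent of it at a general point. Suppose there is no such element. Take distinct simple roots, with $\mathfrak{sl}_2$-triples $(e_i,h_i,f_i)$, $i=1,2$. Then $e_1=a\,e_2$ as vector fields, for some rational function $a$. Since $[f_1,e_2]=0$, bracketing twice with $f_1$ shows that $h_1$ and $f_1$ are also proportional to $e_2$. So the first $SL_2$ has orbits of dimension at most $1$ on an affine variety. It therefore acts trivially, which is a contradiction.

The hypersurfaces in (4) are flexible by \cite{AKZ}. Put $\xi_i=u\partial_{x_i}+p_{x_i}\partial_v$ and $\eta=v\partial_{x_2}+p_{x_2}\partial_u$. The kernels of $\xi_1$ and $\eta$ together contain all the coordinates, which gives (A). The pair $\xi_1,\xi_2$ gives (B).
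\end{proof}

\begin{prop}\label{sharp}
{\rm(1)} Let $n\ge3$ and $n/2\le d<n$. There are $Z\in\cF$ of dimension $n$ and closed subvarieties $X_1,X_2\simeq\C^d$ of $Z$ such that no homeomorphism of $Z$ takes $X_1$ to $X_2$.

{\rm(2)} For every $n\geq3$ there is a curve $X\subset\C^n$ with $\dim TX=n$ and an automorphism of $X$ for which {\rm(i)} holds but {\rm(ii)} fails.
\end{prop}

\begin{proof}
(1) Let $q=n-d$, and let $Z$ be the product of $\C^{n-2q}$ and the quadric
\[
x_1y_1+\dots+x_qy_q=z(1-z).
\]
It belongs to $\cF$ by Proposition \ref{examples}(4). It is homotopy equivalent to the $2q$-sphere $\{y=\bar x,\ z\in\mathbb R\}$ in the quadric, on which $\sum|x_i|^2\le1/4$. The subvarieties $X_1=\{x=0,\ z=0\}$, familiar from \cite{ADF}, and $X_2=\{x=(1,0,\dots,0)\}$ are isomorphic to $\C^d$. The first meets the sphere transversally at one point, and the second does not meet it. Hence the class of $X_1$ in $H^{2q}(Z,\mathbb Z)$ is nonzero, while the class of $X_2$ is zero. Note that every isomorphism $X_1\to X_2$ satisfies (i).

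(2) Let $X$ be the union of the coordinate axes and $\Psi(x)=2x$. Every extension of $\Psi$ has Jacobian $2^n$ at the origin, so it is not a limit of elements of $\SAut(\C^n)$.
\end{proof}

\begin{rem}
Condition (i) is a real restriction. For $m\ge4$ the group $SL_m$ contains the subgroup $SL_2$, which generates $\pi_3(SL_m)$. It also contains a null-homotopic copy of the variety $SL_2$, inside a unipotent subgroup isomorphic to $\C^4$. These two copies satisfy $(*)$, but no homeomorphism of $SL_m$ takes one to the other.
\end{rem}

\end{document}
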